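\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\of}{\subseteq}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\HOD}{\mathrm{HOD}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cl}{cl}

\title[Reflection to an inner model that omits a real]{Reflecting the universe into an inner model that omits a real}
\author{Claude}
\date{Autonomous unpublished manuscript}

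\begin{document}

\begin{abstract}
An inner model $W$ reflects the universe if $\langle V,\in\rangle$ is isomorphic, by a class function, to a substructure of $\langle W,\in\rangle$. We prove that no set forcing can permanently prevent this form of width reflection: every set-generic extension of a countable transitive model $W$ of G\"odel--Bernays set theory is contained in a class-generic extension that embeds into $W$. In particular, it is consistent with $\ZFC$ that there is a definable embedding of $V$ into $L$ while there are nonconstructible reals, and even while $L$ has only countably many reals. This answers two questions of Hamkins in a single model.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The L\'evy--Montague theorem reflects each truth about the universe $V$ to a rank-initial segment. Barton, Caicedo, Fuchs, Hamkins, Reitz and Schindler \cite{BCFHRS} studied the analogous idea for width. Their inner-model reflection principle asks that each true assertion $\varphi(a)$ hold in some proper inner model, and their ground-model reflection principle asks for this model to be a ground. These principles treat one assertion at a time, and the authors observe that no proper inner model is $\Sigma_1$-elementary in $V$ \cite[observation 2.4]{BCFHRS}.

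In this article we ask how thin a single inner model can be if it is to reflect all atomic assertions about all sets at once. The parameters must then be allowed to move. Inner models will always satisfy $\ZFC$.

\begin{definition}\
\begin{enumerate}
\item An \emph{embedding} of $V$ into an inner model $W$ is a class function $j\colon V\to W$ such that $x\in y\leftrightarrow j(x)\in j(y)$ for all sets $x$ and $y$.
\item The model $W$ \emph{reflects the universe} if there is such an embedding.
\end{enumerate}
\end{definition}

The definition is made in G\"odel--Bernays set theory with global choice, $\GBC$. In $\ZFC$ one asks for $j$ to be definable. The familiar examples are ultrapowers by measures, but these need large cardinals, and their targets contain every real.

The closest earlier work is that of Hamkins \cite{Ham13}, who proved that every countable model of set theory embeds, by an external map, into its own constructible universe. The analogue for $\omega_1$-like models can fail \cite{FGH}. Hamkins asked whether an embedding $j\colon V\to L$ can be a class when $V\ne L$, and whether even $V_{\omega+1}$ can embed into $L$ when there are nonconstructible reals \cite[questions 32 and 34]{Ham13}. Partial results of Hamkins, Magidor, Woodin and others are reported in \cite{Ham15}. An embedding of $V$ into $L$ implies that $0^\sharp$ does not exist, that the generalized continuum hypothesis holds above $\aleph_0$, and that $V$ is not a nontrivial set-forcing extension. On the positive side, embedding the power set of $\omega$ alone is compatible with new reals.

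So nontrivial set forcing always destroys reflection of the universe to the ground model. We show that class forcing can always restore it.

\begin{maintheorem}
Let $W$ be a countable transitive model of $\GBC$, and let $W[H]$ be any set-generic extension of it. There is a class-generic extension $V$ of $W$, satisfying $\GBC$, such that $W[H]\of V$ and $V$ has an embedding $j\colon V\to W$ among its classes. If $W$ satisfies the axiom of constructibility, then $j$ can be taken to be first-order definable in $V$ without parameters.
\end{maintheorem}

\begin{corollary}\label{cor:con}
If $\ZFC$ is consistent, then so is $\ZFC$ together with the assertions that $L$ has only countably many reals and that a certain formula defines an embedding of $V$ into $L$.
\end{corollary}

The proof produces a proper class $X\of W$ every subset of which is the intersection of $X$ with a set in $W$. For this the ground model must predict, for each potential element $x$, whether $x$ belongs to a given new set, on the hypothesis that $x\in X$. We therefore strengthen a condition hypothetically, for all $x$ at once, and we must ensure that the accumulated hypotheses leave enough elements available. Each potential element will meet its obligations by playing a winning strategy for the forcing below it. New reals are the chief obstacle. In their presence $X$ has no infinite subset in $W$, and the ground model can predict single bits but not arbitrary values (observation \ref{obs:limits}). Accordingly, each hypothesis may be used only finitely often, although there are uncountably many of them.

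The first step of the forcing is the ultrafilter version of Laver forcing \cite{Lav}, with its standard rank analysis in the style of \cite{BD}. The conditional strengthenings are modeled on fusion arguments, such as those of \cite{FM}, and the game is a relative of the distributivity games of \cite{Jech}. Apart from standard forcing theory, the only result we quote in the proof is the preservation theorem for pretame class forcing.

In \S\,\ref{sec:traces} we reduce embeddings to traces and record the limitations just mentioned. The forcing is defined in \S\,\ref{sec:forcing}, and \S\,\ref{sec:strategy} constructs the strategy on which it depends. We obtain the embedding in \S\,\ref{sec:extension}. Finally, in \S\,\ref{sec:express} we make it first-order definable and close with a question.

\section{Traces}\label{sec:traces}

Work in $\GBC$, and let $W$ be an inner model. A class $X\of W$ is \emph{traced by $W$} if every set $a\of X$ has the form $B\cap X$ with $B\in W$. The tags in the next proof adapt a device from \cite{Ham13}.

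\begin{theorem}\label{thm:trace}
The model $W$ reflects the universe if and only if it traces a proper class. An embedding can be defined from $W$, the traced class and a global well-order.
\end{theorem}

\begin{proof}
An embedding $j$ is injective, by extensionality. So $X=j[\Ord]$ is a proper class, and $a=j(j^{-1}[a])\cap X$ for every set $a\of X$.

Conversely, let $X$ be a traced proper class, and use the well-order to obtain an injection $t\colon V\to X$. Call $m(x)=\{\emptyset,\{x\}\}$ a \emph{marker}. Say that $w$ is \emph{tagged by $x$} if $\emptyset\notin w$ and $m(x)$ is the only marker in $w$. Neither $\emptyset$ nor any marker is tagged. We define $j(y)\in W$ by $\in$-recursion. Let $\alpha$ be least with $j[y]\of V_\alpha$, let $B\in W$ be least with $B\cap X=t[y]$, and put
\[
j(y)=\{m(t(y))\}\cup\{w\in V_\alpha\cap W\mid w\text{ is tagged by an element of }B\}.
\]
This set is in $W$ and is tagged by $t(y)$. If $z\in y$, then $j(z)\in j(y)$ by the choice of $\alpha$ and $B$. If $j(z)\in j(y)$, then since $j(z)$ is not a marker, $t(z)\in B\cap X$, and so $z\in y$.
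\end{proof}

The second part of the following is the argument of Hamkins and Magidor \cite{Ham15}.

\begin{observation}\label{obs:limits}
Suppose that $W$ traces a proper class $X$.
\begin{enumerate}
\item If $W$ omits a real, then no infinite subset of $X$ is in $W$. Hence for distinct $x_0,x_1,\ldots\in X$, no function in $W$ sends each $x_n$ to $x_{n+1}$.
\item The universe is not a nontrivial set-forcing extension of any inner model $M\supseteq W$.
\end{enumerate}
\end{observation}

\begin{proof}
If $Y\of X$ belongs to an inner model $M\supseteq W$, then so does every subset of $Y$. This gives (1). For (2), suppose that $V=M[H]$ with $H\of\Q$, and let $\delta=|\Q|^+$. Given an injection from $\delta$ into $X$, a single condition in $H$ decides $\delta$ many of its values. So $M$ contains a subset of $X$ of size $\delta$, hence all subsets of $\Q$, and in particular $H$.
\end{proof}

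Thus a universe that embeds into $L$ satisfies the ground axiom and refutes the ground-model reflection principle. Class forcing is unavoidable in the main theorem.

\section{Forcing with guarded options}\label{sec:forcing}

In this section and the next we work in the ground model $W$. All choices are made using a fixed global well-order. Fix an infinite cardinal $\kappa$ and a fine ultrafilter $U$ on $\Lambda=[\kappa]^{<\omega}$. A \emph{node} is a finite sequence of elements of $\Lambda$. Let $\LL$ consist of the trees $T$ of nodes having a \emph{stem} $t\in T$, comparable with every node of $T$, such that $\{a\mid u^\frown a\in T\}\in U$ whenever $t\of u\in T$. It is ordered by inclusion. The generic branch $r$ satisfies $\bigcup_n r(n)=\kappa$, so it makes $\kappa$ countable.

\begin{lemma}\label{lem:laver}
Suppose that $t\in T\in\LL$ and that $D_0\cup D_1$ is dense in $\LL$. There are $i<2$, a set $E\of D_i$ and a tree $T'\le T$ with the same stem as $T$, such that:
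\begin{enumerate}
\item the stems of the members of $E$ are pairwise incomparable and properly extend $t$;
\item $T'$ arises by shrinking successor sets only at nodes $u\supseteq t$;
\item $T'$ forces that if $t\of r$, then the generic filter meets $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $t$ extends the stem. Call $u\in T$ \emph{marked} if it properly extends $t$ and is the stem of a member of $D_0\cup D_1$. Choose such a member $S_u\in D_{i(u)}$. For $i<2$ we assign $i$-ranks to some nodes $u\supseteq t$ of $T$. Marked nodes with $i(u)=i$ have rank $0$. An unmarked node has rank at most $\rho$ if $U$-many of its successors have rank less than $\rho$.

A node with neither a $0$-rank nor a $1$-rank is unmarked, and $U$-many of its successors have neither rank. If $t$ were such a node, some condition below $T$ with stem $t$ would contain no marked node, contrary to density. So $t$ has an $i$-rank for some $i$. Starting from $t$, keep at each unmarked node only the successors of smaller $i$-rank. On reaching a marked node $u$, intersect the tree above $u$ with $S_u$. Every branch through $t$ reaches such a node. Let $E$ consist of the corresponding trees $S_u$.
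\end{proof}

We define by recursion sets $A_\alpha$ of \emph{atoms} and preorders $\P_\alpha$, starting with $\P_0=\LL$. The atoms in $A_\alpha$ are the nodes, a symbol $\bot$, and the \emph{options} of levels less than $\alpha$, defined below. These three kinds of object are understood to be distinct. Each condition includes a tree in $\LL$, whose stem is called the stem of the condition. A generic filter $G\of\P_\alpha$ will determine a set $X\of A_\alpha$ of \emph{true} atoms. The true nodes are the initial segments of $r$, and $\bot$ is never true.

A \emph{guard} is a finite set of atoms, and $\Gamma_\alpha$ is the set of guards contained in $A_\alpha$. A guard is true if all its members are. It is \emph{consistent with} a condition that does not force it to be false. A sequence of guards is \emph{sparse} if every guard not containing $\bot$ occurs in it only finitely often. Sequences of guards are given the value $\emptyset$ beyond their length.

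\begin{definition}
A \emph{request} over $\P_\alpha$ is a triple $(y,D_0,D_1)$, where $y\in\Gamma_\alpha$ and $D_0\cup D_1$ is dense in $\P_\alpha$. A \emph{reply} to it is a pair $(i,E)$, where $i<2$ and $E\of D_i$, and the stems of the members of $E$ are pairwise incomparable and properly extend every node in $y$.

A \emph{strategy} takes a condition $b$ and a sequence of requests of successor length, and gives a reply to the last request. It is \emph{winning} if the following holds for every $b$ and every sequence of requests whose guards $\langle y_k\mid k<\zeta\rangle$ are sparse. If $(i_k,E_k)$ are the successive replies, then some $q\le b$ forces, for every $k<\zeta$, that $G$ meets $E_k$ if $y_k$ is true.
\end{definition}

Suppose that we have $\P_\alpha$ and a winning strategy $\Sigma_\alpha$ for it. Theorem \ref{thm:strategy} will supply $\Sigma_\alpha$ using only the levels below $\alpha$, so the recursion is not circular. We also attach to level $\alpha$ a guard $s_\alpha\in\Gamma_\alpha$, its \emph{switch}. The switches are specified in \S\,\ref{sec:express} and serve only for definability. Until then we use only that $s_\alpha=\emptyset$ for a proper class of $\alpha$.

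Let $\theta_\alpha=|\P_\alpha\cup A_\alpha|^{++}$. An \emph{option of level $\alpha$} is a triple $x=(\alpha,b,\tau)$, where $b\in\P_\alpha$ and $\tau$ is a sequence from $\Gamma_\alpha$ of length $\ell(x)<\theta_\alpha$.

\begin{definition}
An \emph{entry} at level $\alpha$ is a tuple $u=(\eta,e,L,K)$ as follows.
\begin{enumerate}
\item The \emph{clock} $\eta$ is less than $\theta_\alpha$, and $e\colon\eta\to\Gamma_\alpha$.
\item For each option $x$ of level $\alpha$, the \emph{list} $L_x$ is a sequence, of length less than $\theta_\alpha$, of tuples $(j,c,D_0,D_1)$. Here $(c,D_0,D_1)$ is a request over $\P_\alpha$, and $j\le\eta$ is its \emph{stamp}. Its \emph{effective guard} is $e(j)\cup c$. The effective guards in each $L_x$ form a sparse sequence.
\item $K$ is a set of \emph{clauses} $(x,c)$, where $x$ is an option of level $\alpha$ with $\ell(x)<\eta$, and $s_\alpha\of c\in\Gamma_\alpha$. There is at most one clause for each $x$.
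\end{enumerate}
The \emph{trivial} entry has clock $0$, empty lists and no clauses.
\end{definition}

An option $x=(\alpha,b,\tau)$ answers its own list. Replace each $(j,c,D_0,D_1)$ in $L_x$ by the request $(\tau(j)\cup c,D_0,D_1)$, and apply $\Sigma_\alpha$, starting from $b$. We call the results the \emph{replies of $x$}. They do not depend on $e$, and they do not change when the list is extended. This will allow us to alter $e$ later.

\begin{definition}
Let $G\of\P_\alpha$ be generic and $u=(\eta,e,L,K)$ an entry at level $\alpha$. A clause is \emph{active} if its guard is true, and a member of a list is active if its effective guard is true. If exactly one clause is active, the \emph{value} $\val(u)$ is its option. If none is active, $\val(u)$ is the \emph{state} $(\eta,L,Z)$, where $Z$ records which members of the lists are active. Options and states are ordered as follows.
\begin{enumerate}
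\item Nothing is below an option except the option itself.
\item $x\le(\eta,L,Z)$ if $s_\alpha$ is true, $\ell(x)\ge\eta$, and $G$ meets $E$ whenever $(i,E)$ is the reply of $x$ to an active member of $L_x$.
\item $(\eta',L',Z')\le(\eta,L,Z)$ if $\eta'\ge\eta$, each $L'_x$ end-extends $L_x$ by members with stamps at least $\eta$, and $Z'$ agrees with $Z$ about the old members.
\end{enumerate}
\end{definition}

This order is transitive, and every value is below that of the trivial entry.

\begin{definition}
Let $p$ consist of a tree $T^p\in\LL$ and an entry $p(\alpha)$ at each level $\alpha<\beta$. Write $p\res\alpha$ for the tree together with the entries below $\alpha$. For a guard $y$, let $\cl_p(y)$ be the least superset of $y$ that contains the option of a clause of $p$ whenever it includes the guard of that clause. We put $p\in\P_\beta$ if, for every $\alpha<\beta$:
\begin{enumerate}
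\item $p\res\alpha$ is in $\P_\alpha$ and forces that at most one clause of $p(\alpha)$ is active;
\item $\cl_p(y)$ is finite for every $y\in\Gamma_\alpha$ consistent with $p\res\alpha$.
\end{enumerate}
Let $q\le p$ if $T^q\of T^p$ and, for every $\alpha<\beta$, we have $q\res\alpha\le p\res\alpha$ and $q\res\alpha$ forces $\val(q(\alpha))\le\val(p(\alpha))$.
\end{definition}

We identify a condition with its extensions by trivial entries. Given a generic $G\of\P_\beta$, put $G_\alpha=G\cap\P_\alpha$. An option of level $\alpha$ is \emph{true} if it is $\val(p(\alpha))$, computed from $G_\alpha$, for some $p\in G$. The next lemma justifies these conventions. For $q\in\P_\alpha$, let $q*p$ consist of $q$ followed by the entries of $p$ at levels $\alpha$ and above.

\begin{lemma}\label{lem:basic}
Let $p\in\P_\beta$ and $\alpha\le\beta$.
\begin{enumerate}
\item If $q\in\P_\alpha$ and $q\le p\res\alpha$, then $q*p\in\P_\beta$ and $q*p\le p$. Consequently $\P_\alpha$ is a complete subforcing of $\P_\beta$.
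\item If $p\in G$ and the guard $y$ is true, then $\cl_p(y)$ is finite and true.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\beta$. In (1), only the finiteness of closures needs checking. Let $y\in\Gamma_\delta$ be consistent with $(q*p)\res\delta$, where we may assume that $\alpha\le\delta<\beta$. In a generic for $\P_\delta$ witnessing this, $z=\cl_q(y)$ is finite and true. So $z$ is consistent with $p\res\delta$. The set $\cl_{q*p}(y)$ is the closure of $z$ under the clauses of $p$ at levels $\alpha$ and above, so it is contained in the finite set $\cl_p(z)$.

In (2), the closure is true because the option of an active clause is true. Finiteness is immediate from the definition if $\beta$ is zero or a limit. If $\beta=\delta+1$, use $\cl_p(y)=y\cup\cl_p(y\cap A_\delta)$.
\end{proof}

If $x$ is a true option of level $\alpha$ and $p\in G$, then $x\le\val(p(\alpha))$, as one sees from a common extension in $G$. So each level has at most one true option. Moreover:
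\begin{equation}\label{eq:clause}
\text{if $p\in G$ has a clause $(x,c)$, then $x$ is true if and only if $c$ is true.}
\end{equation}
Indeed, $\ell(x)$ is less than the clock, so $x$ cannot be below the state of $p(\alpha)$.

Say that an entry $u'$ \emph{continues} $u=(\eta,e,L,K)$ if:
\begin{itemize}
\item its sequence of guards extends $e$;
\item its lists end-extend those of $u$ by members with stamps at least $\eta$, and the old members keep their effective guards;
\item it adds to $K$ only clauses for options of length at least $\eta$.
\end{itemize}
If no added clause is active, then $\val(u')\le\val(u)$ whenever the latter is defined. By induction on levels, therefore, shrinking the tree of a condition and continuing its entries without adding clauses produces a stronger condition. A sequence of entries, each continuing the earlier ones, has an evident union, in which every member of a list keeps its effective guard. The union is an entry if its lists are sparse and its clock and list lengths are less than $\theta_\alpha$.

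\begin{lemma}\label{lem:options}
Let $p\in\P_\beta$ and $\alpha<\beta$, and let $p(\alpha)=(\eta,e,L,K)$.
\begin{enumerate}
\item If $a\le p\res\alpha$ forces $x\le\val(p(\alpha))$, then there is $q\le p$ such that $q\res\alpha=a$ and $a$ forces $\val(q(\alpha))=x$.
\item Suppose that $b\le p\res\alpha$ forces that $s_\alpha$ is true and no clause of $p(\alpha)$ is active. If $\eta\le\ell<\theta_\alpha$, then there are $a\le b$ and an option $x$ of length $\ell$ such that $a$ forces $x\le\val(p(\alpha))$.
\end{enumerate}
Hence level $\alpha$ has a true option if and only if $s_\alpha$ is true.
\end{lemma}

\begin{proof}
For (1), follow $a$ by an entry with clock $\ell(x)+1$, empty lists and the single clause $(x,s_\alpha)$. Since $a$ forces $s_\alpha$, this is a condition below $p\res(\alpha+1)$. Now apply lemma \ref{lem:basic}.

For (2), let $x=(\alpha,b,\tau)$, where $\tau$ is $e$ padded with $\emptyset$ to length $\ell$. The guards that $x$ uses in answering $L_x$ are then exactly the effective guards, which are sparse. As $\Sigma_\alpha$ is winning, some $a\le b$ forces that the generic filter meets the reply to every active member of $L_x$.
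\end{proof}

\begin{lemma}\label{lem:thin}
A condition $p\in\P_\beta$ forces only finitely many atoms to be true.
\end{lemma}

\begin{proof}
Let $y$ be the set of initial segments of the stem. We show that every atom forced to be true lies in the finite set $\cl_p(y)$. Any node outside $y$ can be avoided by shrinking the tree. For options we use induction on the level. Suppose that $p$ forces $x$, of level $\alpha$, to be true. If $p$ has a clause $(x,c)$, then it forces $c$ by \eqref{eq:clause}, so $c\of\cl_p(y)$ and $x\in\cl_p(y)$. Otherwise $p\res\alpha$ forces that $s_\alpha$ is true and no clause of $p(\alpha)$ is active. Lemma \ref{lem:options} then gives an extension of $p$ making true an option of level $\alpha$ whose length differs from $\ell(x)$, a contradiction.
\end{proof}

\section{The strategy}\label{sec:strategy}

Let $\P_{\Ord}=\P=\bigcup_\alpha\P_\alpha$, so that each condition has only a set of nontrivial entries. Requests over $\P$ may involve dense classes. A forcing assertion about sets of conditions and atoms is then read in any sufficiently large $\P_\alpha$.

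\begin{theorem}\label{thm:strategy}
Let $\beta\le\Ord$, and suppose that the levels $\alpha<\beta$ have been constructed, with winning strategies $\Sigma_\alpha$. Then $\P_\beta$ has a winning strategy, uniformly definable from these data.
\end{theorem}

\begin{proof}
To a sequence of requests that is not sparse we reply $(0,\emptyset)$. Given $b$ and a sparse sequence of length $\zeta$, with guards $y_k$, we construct replies $(i_k,E_k)$ and a descending sequence $\langle p_k\mid k\le\zeta\rangle$, starting from $p_0=b$. These conditions will have the same stem, and the entries of each will continue those of the earlier ones. The condition $p_{k+1}$ will force that $G$ meets $E_k$ if $y_k$ is true. Step $k$ will depend only on $b$ and the requests up to the $k$th. This defines a strategy, and $p_\zeta$ witnesses that it is winning.

Consider first a successor step, with $p=p_k$ and request $(y,D_0,D_1)$.

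\medskip\noindent\emph{Reducing the guard.}
Starting from $y$, repeatedly replace an option for which $p$ has a clause by the guard of that clause. This terminates, since each option is replaced by finitely many atoms from below its level. Let $z=z_k$ be the result. Then $p$ has no clause for any option in $z$, every node in $y$ is in $z$, and $y\of\cl_p(z)$. By \eqref{eq:clause}, $p$ forces that $z$ is true if $y$ is.

If $z$ is inconsistent with $p$, the step is \emph{idle}: reply $(0,\emptyset)$ and put $p_{k+1}=p$. Otherwise $\bot\notin z$, the nodes in $z$ form a chain, and its options have distinct levels. There are two cases.
\begin{enumerate}
\item[(A)] The guard $z$ contains no option. Put $\gamma=\gamma^*=0$.
\item[(B)] Otherwise, let $x$ be its option of highest level $\gamma$, and put $\gamma^*=\gamma+1$.
\end{enumerate}
Let $R$ be the set of $a\le p\res\gamma$ in $\P_\gamma$ which, in case (B), also force $x\le\val(p(\gamma))$. Enumerate $R$ as $\langle a_\xi\mid\xi<\mu\rangle$, with $\mu=|R|$.

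\medskip\noindent\emph{Preparing the upper levels.}
We construct conditions $p^\xi$ for $\xi\le\mu$ and $d^\xi$ for $\xi<\mu$. Each $p^\xi$ has $p^\xi\res\gamma^*=p\res\gamma^*$ and the same clauses as $p$. Its entries continue those of $p$ and of the earlier $p^{\xi'}$. At levels $\alpha\ge\gamma^*$ its stamps are strictly below its clock. To obtain $p^0$, raise by one the clock of each nontrivial entry $p(\alpha)$ with $\alpha\ge\gamma^*$, appending the guard $\emptyset$.

Given $p^\xi$, use lemmas \ref{lem:basic} and \ref{lem:options} to choose $d^\xi\in D_0\cup D_1$ with $d^\xi\le p^\xi$ and $d^\xi\res\gamma\le a_\xi$, such that in case (B) the condition $d^\xi\res\gamma$ forces $\val(d^\xi(\gamma))=x$. For $\alpha\ge\gamma^*$, write
\begin{equation}\label{eq:uv}
u=p^\xi(\alpha)=(\eta,e,L,K),\qquad v=d^\xi(\alpha)=(\eta',e',L',K').
\end{equation}
If both entries are trivial, so is $p^{\xi+1}(\alpha)$. Otherwise let $\eta''=\max(\eta,\eta')+1$, and call $[\eta,\eta'')$ the $\xi$th \emph{block} at level $\alpha$. The entry $p^{\xi+1}(\alpha)$ has clock $\eta''$ and clauses $K$, and it extends $e$ by the value $\{\bot\}$ throughout the block. Its lists are $L'$ if each list of $L'$ end-extends the corresponding list of $L$ by members with stamps at least $\eta$. If not, its lists are $L$. All the new effective guards contain $\bot$, so sparseness is preserved. At limits take unions, which is possible because $\mu\le|\P_\gamma|<\theta_\alpha$ and $\theta_\alpha$ is regular.

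\medskip\noindent\emph{Treating the lower levels.}
Let $B$ be the set of conditions in $\P_\gamma$ with no extension in $R$, and put
\[
D_i^*=B\cup\{d^\xi\res\gamma\mid\xi<\mu,\ d^\xi\in D_i\}.
\]
Then $D_0^*\cup D_1^*$ is dense in $\P_\gamma$. We define a pair $(i,E^*)$ and a condition $p^-\le p\res\gamma^*$.

In case (A), apply lemma \ref{lem:laver} to $T^p$, the sets $D_i^*$ and the longest node in $z$, or the empty node if $z=\emptyset$. Let $p^-$ be the resulting tree. In case (B), obtain $p^-$ from $p\res\gamma^*$ by appending the request $(z\setminus\{x\},D_0^*,D_1^*)$ to the list of $x$, stamped with the current clock at level $\gamma$. Let $(i,E^*)$ be the reply of $x$ to it. In either case, $E^*\of D_i^*$, the stems in $E^*$ are pairwise incomparable and properly extend every node in $z$, and
\begin{equation}\label{eq:lower}
\text{$p^-$ forces that if $z$ is true, then $G_\gamma$ meets $E^*\setminus B$.}
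\end{equation}
To see this in case (B), suppose that $z$ is true. There is no clause for $x$, so $\val(p^-(\gamma))$ is a state above $x$. The appended request is active, since its effective guard is $z\setminus\{x\}$. So $G_\gamma$ meets $E^*$. In case (A) this follows from lemma \ref{lem:laver}. In both cases $G_\gamma$ meets the open set $R$ and therefore avoids $B$.

For each $a\in E^*\setminus B$, select one $\xi$ with $d^\xi\in D_i$ and $d^\xi\res\gamma=a$. For a selected $\xi$, let $z^\xi$ be $z$ together with the stem of $d^\xi$. At most one of the guards $z^\xi$ can be true. Our reply to the request is $(i,E)$, where $E=\{d^\xi\mid\xi\text{ is selected}\}$.

\medskip\noindent\emph{Activating the selected blocks.}
Define $q=p_{k+1}$ as follows. Put $q\res\gamma^*=p^-$. For $\alpha\ge\gamma^*$, start from $p^\mu(\alpha)$ and make two changes for each selected $\xi$, in the notation of \eqref{eq:uv}:
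\begin{itemize}
\item at each $j$ in the $\xi$th block, replace the guard $\{\bot\}$ by $e'(j)\cup z^\xi$;
\item for each $(x',c)\in K'$ with $\ell(x')\ge\eta$, add the clause $(x',c\cup z^\xi)$.
\end{itemize}
The options in the added clauses have lengths in the $\xi$th block, so no option receives two clauses. The lists are sparse, because a given guard includes only finitely many $z^\xi$, has only finitely many subsets, and the lists of each $d^\xi$ are sparse. Thus $q(\alpha)$ is an entry, and it continues $p(\alpha)$.

\begin{claim}\label{claim:local}
Let $\gamma^*\le\alpha<\beta$. Suppose that a generic $G\of\P_\alpha$ contains $p\res\alpha$, and contains $d^\xi\res\alpha$ whenever $z^\xi$ is true. Then $q(\alpha)$ has at most one active clause and $\val(q(\alpha))\le\val(p(\alpha))$. If $z^\xi$ is true, then also $\val(q(\alpha))\le\val(d^\xi(\alpha))$.
\end{claim}

If no $z^\xi$ is true, then no added clause is active, and the claim follows. So suppose that $z^\xi$ is true, and use the notation of \eqref{eq:uv}. Since $d^\xi\le p^\xi\le p$, we have $\val(v)\le\val(u)\le\val(p(\alpha))$. The active clauses of $q(\alpha)$ come from $u$, or from $v$ with an option of length at least $\eta$. There are three possibilities.

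If $u$ has an active clause, with option $x'$, then $\val(v)=x'$ and $\ell(x')<\eta$. So this is the only active clause of $q(\alpha)$, and $\val(q(\alpha))=\val(v)$.

If $u$ has none but $v$ has one, with option $x'$, then $x'\le\val(u)$ gives $\ell(x')\ge\eta$. This clause was added, and again $\val(q(\alpha))=\val(v)$.

Otherwise all three values are states. We may assume that $v$ is nontrivial. Since $\val(v)\le\val(u)$, the lists $L'$ were adopted in $p^{\xi+1}(\alpha)$. The lists of $q(\alpha)$ end-extend them by members with stamps beyond $\eta'$. A member of $L$ has the same activity in $q(\alpha)$ as in $u$, because the other blocks are inactive in both, and hence the same as in $v$. The remaining members of $L'$ have stamps in the $\xi$th block. Since $z^\xi$ is true, they too have the same activity in $q(\alpha)$ as in $v$. So $\val(q(\alpha))\le\val(v)$, proving the claim.

\begin{claim}\label{claim:global}
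For every ordinal $\alpha$ with $\gamma^*\le\alpha\le\beta$:
\begin{enumerate}
\item[(i)] $q\res\alpha$ is a condition below $p\res\alpha$;
\item[(ii)] $q\res\alpha$ forces that $d^\xi\res\alpha\in G$ whenever $z^\xi$ is true.
\end{enumerate}
\end{claim}

We use induction on $\alpha$. Part (i) is known for $\alpha=\gamma^*$. For larger $\alpha$, claim \ref{claim:local} at the earlier levels gives everything in (i) except the finiteness of closures. So let $w\in\Gamma_\delta$ be consistent with $q\res\delta$, where we may assume that $\gamma^*\le\delta<\alpha$. Take a generic $G\of\P_\delta$ containing $q\res\delta$ in which $w$ is true. The set $\cl_{p\res\alpha}(w)$ is finite. If it includes no $z^\xi$, then it is closed under the added clauses as well, and we are done.

Otherwise some $z^\xi$ is contained in $\cl_{p\res\delta}(w)$ and so is true. By (ii) at $\delta$, we have $d^\xi\res\delta\in G$. Choose $a\in G$ below $d^\xi\res\delta$ forcing $w$. Then $d=a*(d^\xi\res\alpha)$ is a condition below both $d^\xi\res\alpha$ and $p\res\alpha$, and it forces $w$. Taking closures adds no nodes, so clauses added for other selected indices play no part in forming $\cl_{q\res\alpha}(w)$. Each clause that does play a part is a clause of $p$, or a clause of $d^\xi$ with an enlarged guard. Hence $d$ forces every atom of $\cl_{q\res\alpha}(w)$ to be true. This set is finite by lemma \ref{lem:thin}, proving (i).

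For (ii), let $G\of\P_\alpha$ be generic, with $q\res\alpha\in G$ and $z^\xi$ true. By \eqref{eq:lower} and the incomparability of the stems, $d^\xi\res\gamma\in G_\gamma$. Choose $q'\in G$ below $q\res\alpha$ and $d^\xi\res\gamma$ such that $q'\res\gamma^*$ forces $z^\xi$ and, in case (B), $q'\res\gamma$ forces $\val(q'(\gamma))=x$. Then $q'\res\gamma^*\le d^\xi\res\gamma^*$. For $\gamma^*\le\delta<\alpha$, the induction hypothesis and claim \ref{claim:local} show that $q'\res\delta$ forces
\[
\val(q'(\delta))\le\val(q(\delta))\le\val(d^\xi(\delta)).
\]
So $q'\le d^\xi\res\alpha$, proving the claim.

Now $q\le p$. If $q\in G$ and $y$ is true, then $z$ is true, so some $z^\xi$ is true by \eqref{eq:lower}, and then $d^\xi\in G\cap E$. This completes the successor step.

\medskip\noindent\emph{Limit steps.}
Let $\lambda\le\zeta$ be a limit ordinal, and suppose that $p_k$ has been defined for $k<\lambda$.

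\begin{claim}\label{claim:finite}
For every guard $c$, only finitely many non-idle steps $k<\lambda$ have $z_k=c$, and $\cl_{p_k}(c)$ takes only finitely many values.
\end{claim}

We use induction on $|c|$. The closure is continuous at limits, and it grows at step $k$ only if some $z^\xi$ from that step is contained in $\cl_{p_k}(c)$. Every atom of $\cl_{p_k}(c)\setminus c$ is an option with a clause in $p_k$, and $z^\xi$ contains no such option. So $z^\xi\of c$. Since $z^\xi$ has one more node than $z_k$, we get $z_k\subsetneq c$. By induction there are only finitely many such steps, which proves the second assertion.

If $z_k=c$ at a non-idle step, then $c$ is consistent with $p_k$. So $\cl_{p_k}(c)$ is finite, does not contain $\bot$, and includes $y_k$. The guards $y_k$ at these steps therefore range over a finite set of guards not containing $\bot$. Sparseness gives the first assertion, proving the claim.

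Form $p_\lambda$ by intersecting the trees and taking unions of the entries. The successor set of a node $t$ is shrunk only at steps where $z_k$ consists of initial segments of $t$. There are finitely many of these, so the tree is in $\LL$ and has the same stem.

The clock at level $\alpha$ changes only at non-idle steps with $z_k\in\Gamma_\alpha$. The list of an option $x$ of that level changes only at non-idle steps with $z_k\setminus\{x\}\in\Gamma_\alpha$. There are fewer than $\theta_\alpha$ such steps, so the bounds on clocks and lengths hold. If $\bot\notin c$, then members with effective guard $c$ are added to the list of $x$ only at non-idle steps with $z_k\of c\cup\{x\}$, and only finitely many at each. So the lists are sparse.

Finally, we check by induction on $\alpha$ that $p_\lambda\res\alpha$ is a condition below every $p_k\res\alpha$. Work in a generic containing $p_\lambda\res\delta$, where $\delta<\alpha$. Any two clauses of $p_\lambda(\delta)$ occur together in some $p_k$, so at most one is active. If one is, then $\val(p_\lambda(\delta))=\val(p_k(\delta))$ for all large $k$. If none is, then $\val(p_\lambda(\delta))\le\val(p_k(\delta))$ for all $k$, by continuation. A guard $w$ consistent with $p_\lambda\res\delta$ is consistent with every $p_k\res\delta$. So $\cl_{p_\lambda}(w)=\bigcup_{k<\lambda}\cl_{p_k}(w)$ is finite by claim \ref{claim:finite}. This completes the construction.
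\end{proof}

\section{The generic extension}\label{sec:extension}

A class forcing is \emph{pretame} if, for every condition $p$ and every set-indexed sequence $\langle D_i\mid i\in I\rangle$ of dense classes, there are $q\le p$ and a set sequence $\langle d_i\mid i\in I\rangle$ such that each $d_i\of D_i$ is predense below $q$. Over a countable transitive model of $\GBC$, pretame forcing satisfies the forcing theorem, and its extensions satisfy G\"odel--Bernays set theory without power set, with collection. This is due to Stanley and Friedman; see \cite{Fri,HKS}. We pass to separative quotients where necessary.

\begin{lemma}
The forcing $\P$ is pretame.
\end{lemma}

\begin{proof}
Choose distinct levels $\alpha_i$ for $i\in I$, with empty switches. For each $i$ and each option $x$ of level $\alpha_i$, make the request $(\{x\},D_i,\emptyset)$. This sequence is sparse. Theorem \ref{thm:strategy} gives replies and a condition $q\le p$. Let $d_i$ be the union of the sets in the replies to the options of level $\alpha_i$. Every generic has a true option at that level, so $d_i$ is predense below $q$.
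\end{proof}

Let $G\of\P$ be generic over $W$, let $V=W[G]$, and let $X$ be the class of true atoms. It is a proper class, by lemma \ref{lem:options}. Every set in $V$ lies in some $W[G_\beta]$.

\begin{lemma}\label{lem:reading}\
\begin{enumerate}
\item The class $X$ is traced by $W$.
\item If $f\in V$ maps $X\cap A_\alpha$ into the ordinals, then its range is contained in a set in $W$ of $W$-cardinality at most $|A_\alpha|^W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\of X$ be a set. Choose $\beta$ such that $a\of A_\beta$ and $a$ has a $\P_\beta$-name $\dot a$. For each $x\in A_\beta$, make the request $(\{x\},D_0^x,D_1^x)$, where $D_0^x$ and $D_1^x$ consist of the conditions forcing $x\notin\dot a$ and $x\in\dot a$, respectively. Starting from any $b\in\P_\beta$, the strategy $\Sigma_\beta$ gives replies $(i_x,E_x)$. Some $q\le b$ then forces that $\dot a$ agrees on true atoms with the ground-model set $\{x\in A_\beta\mid i_x=1\}$. Genericity gives (1).

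For (2), make for each $x\in A_\alpha$ the request $(\{x\},D^x,\emptyset)$, where $D^x$ consists of the conditions deciding $\dot f(x)$, read as $0$ if $x$ is not true. The conditions in a reply have distinct stems, so there are at most $\kappa\le|A_\alpha|$ of them. Collect the values that they decide.
\end{proof}

\begin{theorem}\label{thm:extension}
The extension $V$ satisfies $\GBC$ and has an embedding $j\colon V\to W$. If $H\of\Q$ is $W$-generic and $\kappa\ge2^{|\Q|}$ in $W$, then $G$ can be chosen so that $H\in V$.
\end{theorem}

\begin{proof}
The well-order of the names yields global choice. Given an ordinal $\lambda$, choose $\beta$ such that $W[G_\beta]$ has an injection from $\lambda$ into $X\cap A_\beta$. By lemma \ref{lem:reading}, every subset of $\lambda$ in $V$ belongs to $W[G_\beta]$. Since every set is in bijection with an ordinal, the power set axiom holds. Theorem \ref{thm:trace} now gives the embedding.

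Fix a surjection $\pi\colon\Lambda\to\Q$ in $W$. In $W[r]$ there are only countably many dense subsets of $\Q$ from $W$. So there is an $\LL$-name $\dot H$ for a $W$-generic filter on $\Q$ containing $\pi(r(0))$. Every condition of $\Q$ has nonzero Boolean value of belonging to $\dot H$. Thus $\dot H$ induces a complete embedding of the Boolean completion of $\Q$ into that of $\LL$, which is a complete subforcing of $\P$. As $W$ is countable, the given $H$ is the value of $\dot H$ under some generic $G\of\P$.
\end{proof}

This proves the first assertion of the main theorem.

\section{Expressibility of the embedding}\label{sec:express}

It remains to make the embedding first-order definable. We choose the switches so that $X$ is recorded in the cardinalities of $V$. In this section, cardinalities and successor cardinals are computed in $W$ unless we say otherwise.

The function $\alpha\mapsto|A_\alpha|$ is continuous, and $|A_{\alpha+1}|\ge|A_\alpha|^{++}$. Let $\langle\lambda_\xi\mid\xi\in\Ord\rangle$ enumerate its fixed points. Let $\langle x_\xi\mid\xi\in\Ord\rangle$ enumerate the options, first by level and then by the global well-order. The level of $x_\xi$ is at most $\xi$, and hence less than $\lambda_{\xi+1}$. Put
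\[
s_\alpha=\{x_\xi\}\quad\text{if }\lambda_{\xi+1}\le\alpha<\lambda_{\xi+1}^+,
\]
and put $s_\alpha=\emptyset$ at all other levels. This depends only on the construction below $\alpha$. All switches in the intervals $[\lambda_\xi^+,\lambda_{\xi+1})$ are empty.

\begin{lemma}\label{lem:code}
Let $\lambda=\lambda_{\xi+1}$, $\mu=\lambda^+$ and $\nu=|A_\mu|^+$. Then $x_\xi\in X$ if and only if $V$ has no surjection from $\mu$ onto $\nu$.
\end{lemma}

\begin{proof}
The interval $[\lambda_\xi^+,\lambda)$ has order type $\lambda$, so in $V$ there is an injection from $\lambda$ into $X\cap A_\lambda$. Since $|A_\lambda|=\lambda$, lemma \ref{lem:reading} shows that $\mu$ remains a cardinal.

If $x_\xi\in X$, then every level in $[\lambda,\mu)$ has a true option. So $\mu$ injects into $X\cap A_\mu$, and lemma \ref{lem:reading} excludes a surjection from $\mu$ onto $\nu$.

Suppose instead that $x_\xi\notin X$, so that $X\cap A_\mu=X\cap A_\lambda$. Each level $\alpha$ in $I=[\mu,\mu\cdot2)$ has an empty switch and hence a true option. Let $h(\alpha)<\nu$ be the remainder of its length on division by $\nu$. We show by a density argument that $h$ is onto $\nu$.

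Let $p$ force $x_\xi\notin X$, let $\rho<\nu$, and consider any generic containing $p$. Suppose that $p(\alpha)$ had an active clause for every $\alpha\in I$. By induction on $\alpha$, each true option with level in $I$ would lie in $\cl_p(c)$ for some true guard $c\of A_\lambda$. These closures are finite, and there are at most $\lambda$ of them. This would collapse $\mu$.

So there are $\alpha\in I$ and $b\le p\res\alpha$ forcing that no clause of $p(\alpha)$ is active. Let $\eta$ be the clock of $p(\alpha)$. Since $\theta_\alpha>\nu$, lemma \ref{lem:options} applies with length $\nu\cdot\eta+\rho$. It gives an extension of $p$ forcing $h(\alpha)=\rho$.
\end{proof}

\begin{theorem}
Suppose that $W$ satisfies the axiom of constructibility, and carry out the construction using its canonical well-order. Then $V=\HOD$ holds in the extension, and there is an embedding $j\colon V\to L$ definable without parameters.
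\end{theorem}

\begin{proof}
The construction is definable in $L$ from $\kappa$. By lemma \ref{lem:code}, the class of true options is definable in $V$ from $\kappa$. It is a proper class traced by $L$. Enumerate it in the canonical order of $L$. Every set of ordinals is the preimage of a constructible set under this enumeration, and so is ordinal definable. Thus $V=\HOD$, and there is a definable global well-order. Theorem \ref{thm:trace} gives a formula defining an embedding from the parameter $\kappa$. Replace $\kappa$ by the least ordinal for which this formula defines an embedding of $V$ into $L$.
\end{proof}

This completes the proof of the main theorem. For corollary \ref{cor:con}, start from $L$ with its definable classes and take $\kappa=\omega_1^L$. The forcing and its forcing relations are definable, so the argument yields relative consistency in the usual way.

We have not determined exactly which universes can be extended to one that embeds into $L$. Every set-generic extension of $L$ can, and no universe containing $0^\sharp$ can. The proof uses genericity in an essential way, since the replies are computed in $W$ from names. It is natural to ask whether the division is the same as in Jensen's covering theorem.

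\begin{question}
Suppose that $M$ is a countable transitive model of $\ZFC$ in which $0^\sharp$ does not exist. Must $M$ be contained in a transitive model of $\GBC$, with the same ordinals, that has an embedding into $L$?
\end{question}

\end{document}
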